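# Dual Vector Multiplets with Born–Infeld Interactions Coupled to N=1 Supergravity in 10D

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which quartic Born–Infeld couplings of $n$ Abelian dual vector multiplets $(C^I_{m_1\cdots m_7},\lambda^I)$ are consistent in $N=1$ supergravity backgrounds in ten dimensions (10D). The Bianchi identity $dH=N\wedge F$ of the two-derivative theory acquires one further term, $G\wedge F^3$, where $G$ and $N$ are the 3-form and 7-form of supergravity. Its coefficient is a symmetric tensor $P_{IJKL}$, which is known to be arbitrary at first order. We show that supersymmetry is obstructed at the next order unless $P$ is diagonal in an orthonormal basis. Conversely, for every such $P$ we solve the identity to all orders, in any on-shell background. As a by-product, the $F^4$ deformation of 10D super Yang–Mills theory with a simple gauge algebra can be completed only for $so(N)$ and $sp(N)$, with the trace in the defining representation.

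## 1. Introduction

In 10D, an Abelian vector multiplet (VM) has a dual description in which the vector is replaced by a 7-form $C$ with field strength $H$. Nishino and Rajpoot [1] coupled this dual VM to $N=1$ supergravity through the superspace Bianchi identities (BIs)

$$dF=0,\qquad dH=N\wedge F. \tag{1.1}$$

A superspace formulation with a 7-form photon had also been given by Lechner and Tonin [2]. A globally supersymmetric non-Abelian duality appeared later in [3]. In [1], several multiplets enter only as a direct sum. Dirac–Born–Infeld (DBI) interactions are given there for one multiplet, in flat space, at order $\alpha^2$, where $\alpha$ is a length.

For $n$ multiplets, the general supersymmetric quartic vertex at that order is

$$\mathcal L_4=\frac{\alpha^2}{8}P_{IJKL}\Big[\mathrm{tr}(F^IF^JF^KF^L)-\tfrac14\,\mathrm{tr}(F^IF^J)\,\mathrm{tr}(F^KF^L)\Big]+\text{fermions}. \tag{1.2}$$

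The traces are over Lorentz indices, and the kinetic terms are canonical. At first order, any real totally symmetric $P$ is allowed [4], also in supergravity backgrounds [5].

Completions beyond first order are known for one multiplet, from the D9-brane [6,7], and for the symmetrized trace of $U(N)$ [8,9]. The cohomological setting for obstructions was developed in [9,10]. To our knowledge, it has not been determined which tensors $P$ can be completed.

In this paper we answer that question, and extend the coupling (1.1) to all orders in $\alpha$. We omit wedge symbols and write $P(a,b,c)^I\equiv P_{IJKL}a^Jb^Kc^L$. Our BIs are

$$dF^I=0,\qquad dH^I=NF^I+\frac{\alpha^2}{6}\,G\,P(F,F,F)^I. \tag{1.3}$$

Let $P_{KL}$ be the $n\times n$ matrix with entries $P_{IJKL}$. **Our main result is that the following statements are equivalent.**

- **(a)** The BIs (1.3) have a solution to all orders in $\alpha$, in every background obeying the field equations of pure $N=1$ supergravity.
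- **(b)** In flat space, there is a model with quartic vertex (1.2) that is supersymmetric through order $\alpha^4$.
- **(c)** The matrices $P_{KL}$ commute:
$$[P_{IJ},P_{KL}]=0. \tag{1.4}$$
- **(d)** There are an orthonormal basis $u_1,\dots,u_n$ and real numbers $c_i$ with $P=\sum_i c_i\,u_i^{\otimes4}$.

The terms "model" and "solution" are defined in section 2. No second, non-linear supersymmetry is assumed.

The existence part builds on the known D9-brane. Its new content is that the BIs take the exact form (1.3) in $N=1$ superspace. The obstruction is our principal finding. The dual VM makes it accessible, because it appears in the $H$-BI as an algebraic term with five gauginos.

Non-linear conditions on four-point couplings have recently been derived from six-point amplitudes in four dimensions [11,12]. Those works impose an additional parity condition, and treat planar theories or semisimple gauge algebras coupled to gravity. We use 10D Lorentz covariance instead, and start from an arbitrary $P$.

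In section 2 we show that every flat model obeys (1.3). Section 3 reviews the facts needed for the all-order construction of section 4. In section 5 we derive (1.4). Section 6 treats non-Abelian groups and back-reaction, and section 7 contains concluding remarks.

## 2. Necessity of Both Supergravity Forms

We first explain why (1.3) contains $G$ as well as $N$, and why it contains nothing else.

Flat superspace has anticommuting frames $E^a$ and commuting frames $\xi^\alpha=d\theta^\alpha$. All signs follow the total Grassmann parity. A $(p,q)$-form has $p$ factors of $E$ and $q$ factors of $\xi$. After complexifying and absorbing constants,

$$dE^a=v^a\equiv\xi\gamma^a\xi,\qquad d=d_0+Q+\iota_v, \tag{2.1a}$$

$$d_0=E^a\partial_a,\qquad Q=\xi^\alpha D_\alpha,\qquad \iota_k=k^a\frac{\partial}{\partial E^a},\qquad k^\flat\equiv E^ak_a, \tag{2.1b}$$

$$G=v^\flat,\qquad N\propto E^{a_1}\cdots E^{a_5}\,\xi\gamma_{a_1\cdots a_5}\xi. \tag{2.1c}$$

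The free multiplets solve (1.1) with [1,2]

$$F=F_{2,0}+\psi,\qquad \psi\equiv E^a\,\xi\gamma_a\lambda,\qquad H=*F_{2,0}+H_{7,1}, \tag{2.2}$$

where $H_{7,1}$ is linear in $\lambda$. The dimensions are $[\lambda]=\frac12$, $[F_{ab}]=[\partial_a]=1$ and $[\alpha]=-1$. The coefficients of $F_{p,q}$ and $H_{p,q}$ then have dimension $1-q/2$.

We work with formal power series in $\alpha$. Let $\mathcal I$ be the space of local gauge-invariant expressions that are of order $\alpha^2$ or higher and at least cubic in the VM fields.

A *model* is a Poincaré-invariant lagrangian built from $\lambda^I$, either $dA^I$ or $dC^I$, and their derivatives. Its interactions are at least quartic and of order $\alpha^2$ or higher, with any number of derivatives. It is *supersymmetric* if the free $D_\alpha$ have Lorentz-covariant corrections in $\mathcal I$ such that the supersymmetry algebra holds on gauge-invariant on-shell operators.

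The field equations of a model can be solved iteratively for the same derivatives as the free ones. Its on-shell operators are therefore power series in the free on-shell operators. In either description there are $d_0$-closed forms $F_{2,0}$ and $H_{8,0}$, with $H_{8,0}-*F_{2,0}\in\mathcal I$.

A *solution* of (1.3) is a pair of Lorentz-covariant superforms $F,H$ that obey it and differ from their $\alpha=0$ values by terms in $\mathcal I$. The derivatives may also be corrected in $\mathcal I$, while the independent on-shell operators stay the same.

**Every supersymmetric model gives a solution of (1.3), to the order to which it is supersymmetric.** The proof rests on the following fact:

> $(*)$ For $p\le8$, a $d_0$-closed $p$-form in $\mathcal I$ is $d_0$ of a form in $\mathcal I$, plus an exterior polynomial in $E^a$ and $F^I_{2,0}$ of degree at least three in $F$.

In the free theory, for terms without gauginos, this is Theorem 2.2 and section 2.3 of [13]. These state that, in form degree at most $8$, the gauge-invariant on-shell cohomology of $d_0$ is generated by constant forms, $F^I$ and $*F^I$. Here $*F^I$ cannot occur, because our terms are at least cubic.

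Terms with gauginos add no cohomology. The on-shell derivatives of $\lambda$ form a $\mathbb C[\partial]$-module with a free resolution of length one, given by the Dirac operator. Its tensor product with any module, under the Leibniz action, again has such a resolution. Operators containing gauginos form direct summands of these products. Their $d_0$-cohomology in degree $p$ is $\mathrm{Tor}_{10-p}^{\mathbb C[\partial]}(\mathbb C,\,\cdot\,)$, which vanishes for $p\le8$.

In the interacting theory, apply the free result to the lowest order in $\alpha$, subtract, and repeat. This proves $(*)$. By complete reducibility, all choices can be made Lorentz covariantly.

Now take $F$ as in (2.2). The form $dF$ is closed, lies in $\mathcal I$, and has no $(3,0)$ part. Its component with the largest $p$ is $d_0$-closed. Since $p<6$, no polynomial can occur in $(*)$, and this component is removed by correcting $F$. Repeating the step gives $dF=0$.

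Next take $H$ to be the exact $H_{8,0}$ plus the free $H_{7,1}$. The form $dH-NF$ is closed, lies in $\mathcal I$, and has no $(9,0)$ part. We remove its components in the same way.

Polynomials can now occur only in bidegrees $(8,1)$, $(7,2)$ and $(6,3)$. The first and last have an odd number of $\xi$'s, and cannot be Lorentz invariant. In bidegree $(7,2)$ the only invariant is $GF^JF^KF^L$, whose coefficient is of order $\alpha^2$ by dimension. This term extends to a closed superform. After subtracting that superform, we can remove all remaining components. We obtain (1.3) with some constant tensor $\widehat P_{I(JKL)}$ in place of $P$.

It remains to identify $\widehat P$. The form $GF_{2,0}^3$ is not $d_0$-exact, since it survives on constant fields. So $\widehat P$ is independent of the choices above, and linear in the first-order deformation. For $P=u^{\otimes4}$, that deformation is the DBI one for the multiplet $u\cdot F$, and section 4 gives $\widehat P=P$. Fourth powers span the symmetric tensors. Hence $\widehat P=P$ in general.

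## 3. Review of the D9-Brane in Superspace

We need four known results.

**(i)** On-shell type IIB superspace carries a closed 3-form $\mathcal H$ and Ramond–Ramond forms $\mathcal R=\mathcal R_1+\mathcal R_3+\cdots+\mathcal R_9$. Whenever $db=\mathcal H$, the parts of $\mathcal R e^{-b}$ of degree at most nine are closed. Components of $\mathcal R$ with more than two spinor indices vanish [6].

**(ii)** World-sheet parity $\sigma$ reverses $\mathcal H$, $\mathcal R_1$, $\mathcal R_5$, $\mathcal R_9$ and one of the two spinor frames. Solutions of pure $N=1$ supergravity are the $\sigma$-invariant IIB solutions [14]. Their $N=1$ superspace $\Sigma$ is the fixed locus of $\sigma$, and

$$\mathcal H|_\Sigma=0,\qquad \mathcal R|_\Sigma=G+N. \tag{3.1}$$

This fixes our relative normalization of $G$ and $N$. The super-Weyl rescalings that lead to the constraints of [1] do not change these forms.

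**(iii)** The field equations of the $\kappa$-symmetric D9-brane [6] have a superembedding form [15,16]. The brane is a $(10|16)$-dimensional submanifold, whose odd directions are annihilated by the pull-backs of $E^a$. It carries a 2-form $\mathcal F$ with

$$d\mathcal F=-\mathcal H,\qquad \mathcal F_{\alpha\beta}=\mathcal F_{\alpha b}=0. \tag{3.2}$$

These equations describe one on-shell VM. One solution is $\Sigma$ itself, with $\mathcal F=0$. In flat space, the gauge-fixed action is the supersymmetric DBI action of [7].

**(iv)** The operator $\iota_v$ has no homology on $(p,q)$-forms with $p>5$ [5]. Indeed, it is the Koszul differential of the ten quadrics $v^a$. Their zero locus, the pure spinor cone, has codimension five. Koszul homology vanishes above degree $10-5$ [17].

## 4. Dual VMs Coupled to N=1 Supergravity to All Orders

We now prove that (d) implies (a) and (b), beginning with one multiplet. Dual world-volume fields on D-branes are familiar [18]. What we need is a gauge-invariant 8-form on $\Sigma$ whose BI contains only $N=1$ forms.

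We first work on the brane, with the method of [16] applied two form degrees lower. As frames, take the pull-backs of $E^a$ and of the $\sigma$-even spinor frame. By (i) and (3.2), the 9-form

$$W=(\mathcal R\,e^{\mathcal F})_9 \tag{4.1}$$

is closed, and has only $(7,2)$, $(8,1)$ and $(9,0)$ components.

Let $t_0$ be the part of $d$ of bidegree $(-1,2)$. It equals $\iota_v$ plus terms that vanish with the brane fields. Thus (iv) holds for $t_0$, order by order in those fields.

The $(6,4)$ part of $dW=0$ is $t_0W_{7,2}=0$. Hence $W_{7,2}=t_0\mathcal K$ for an $(8,0)$-form $\mathcal K$. It is found by linear algebra, so it is local and gauge invariant. The closed form $W-d\mathcal K$ has only $(8,1)$ and $(9,0)$ components. On these $t_0$ is injective by (iv), so they vanish in turn:

$$(\mathcal R\,e^{\mathcal F})_9=d\mathcal K. \tag{4.2}$$

We next transfer (4.2) to $\Sigma$. Introduce normal coordinates $y^\alpha$ in the sixteen odd directions transverse to $\Sigma$ [19]. Let $m_t$ be the scaling $y\to ty$, and let $\iota_y$ be contraction with its generator. The homotopy formula reads

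$$X=X|_\Sigma+d\,\mathsf sX+\mathsf s\,dX,\qquad \mathsf sX\equiv\int_0^1\frac{dt}{t}\,m_t^*\,\iota_yX. \tag{4.3}$$

If $X$ is covariant, then $\mathsf sX$ is a polynomial in $y$, its covariant differential, and the frames of $\Sigma$. Its coefficients are covariant background fields, with no bare potentials.

Choose

$$b=\mathsf s\,\mathcal H,\qquad \Xi=\mathsf s\,(\mathcal Re^{-b}). \tag{4.4}$$

By (3.1) and (4.3), $db=\mathcal H$ and $b|_\Sigma=0$. In degrees up to nine,

$$\mathcal Re^{-b}=G+N+d\Xi. \tag{4.5}$$

The brane is a graph $y=\Lambda(z)$ over $\Sigma$, so forms on it are forms on $\Sigma$. We define

$$F=\mathcal F+b,\qquad H=\mathcal K-(\Xi\,e^F)_8. \tag{4.6}$$

Then $dF=0$. Eqs. (4.2) and (4.5) give

$$dH=\big((\mathcal Re^{-b}-d\Xi)\,e^F\big)_9=NF+\tfrac16\,GF^3. \tag{4.7}$$

Now put $\Lambda=\alpha\lambda$, and rescale $F\to\alpha F$ and $H\to\alpha H$. All three are odd under $\sigma$. So only even powers of $\alpha$ remain, and the term of order $\alpha^{2k}$ has degree $2k+1$ in the VM fields. Eq. (4.7) becomes (1.3) with $n=1$ and $P=1$. At $\alpha=0$, components with two or more spinor indices vanish by dimension, and we recover the dual VM of [1] in the given background.

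For $P$ as in (d), use the basis $u_i$ and take $n$ copies, replacing $\alpha^2$ by $c_i\alpha^2$ in the $i$-th copy. This proves (a). The corresponding sum of the flat actions of [7] proves (b).

With $N=dM$ and $G=dB$, the 7-form potentials are defined by

$$H^I=dC^I+MF^I+\frac{\alpha^2}{6}\,B\,P(F,F,F)^I. \tag{4.8}$$

At $\alpha=0$, the relation between $H_{8,0}$ and $F_{ab}$ is the invertible Hodge duality. It can therefore be solved for $F_{ab}$ to all orders. The result is a closed system for $(C^I,\lambda^I)$, in which $dF^I=0$ is the $C$-field equation.

## 5. Consistency Condition at Order $\alpha^4$

We show that **a flat solution of (1.3) through order $\alpha^4$ exists only if (1.4) holds**. Statement (a) includes such a solution, and (b) provides one by section 2.

### 5.1 The lowest components

At order $\alpha^2$, the operators in $H_{p,q}$ have dimension $3-q/2$. They are at least cubic, so $q\le3$. At order $\alpha^4$ they have dimension $5-q/2$, so quintic terms have $q\le5$. We need the following pieces, with the index $I$ suppressed.

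| Symbol | Part of | Order | Field content |
|---|---|---|---|
| $f$ | $F_{0,2}$ | $\alpha^2$ | $\lambda^2F$ |
| $h$ | $H_{5,3}$ | $\alpha^2$ | $\lambda^3$ |
| $X$ | $H_{4,4}$ | $\alpha^4$ | $\lambda^4F$ |
| $Y$ | $H_{3,5}$ | $\alpha^4$ | $\lambda^5$ |

Write $\simeq$ for equality when $v=0$, that is, when $\xi$ is pure. At order $\alpha^2$, the cubic terms in the $(4,5)$ and $(5,4)$ components of the $H$-BI are

$$\iota_vh=\tfrac16\,v^\flat P(\psi,\psi,\psi), \tag{5.1a}$$

$$Qh\simeq Nf. \tag{5.1b}$$

At order $\alpha^4$, the quintic terms in the $(2,7)$, $(3,6)$ and $(4,5)$ components are

$$\iota_vY=0, \tag{5.2a}$$

$$\iota_vX+QY=\tfrac12\,v^\flat P(f,\psi,\psi), \tag{5.2b}$$

$$QX+d_0Y\simeq0. \tag{5.2c}$$

Here $Q$ and $d_0$ are the free operators. Their corrections would act on lower-order parts of $H$ that vanish by the count above.

### 5.2 A fixed pure spinor

Fix a pure spinor $\xi_0\ne0$, as in [9,10]. Under $\xi=\xi_0+\epsilon$, the first variation of $v$ is $k=2\xi_0\gamma\epsilon$. These vectors fill a null 5-plane $V$, and $k_a\gamma^a\xi_0=0$ for $k\in V$.

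Choose null frames $e^i,\bar e_i$, with $i=1,\dots,5$, such that for $k\in V$

$$\iota_ke^i=0,\qquad \iota_k\bar e_i=k_i,\qquad k^\flat=k_ie^i=\iota_k\omega,\qquad \omega\equiv\bar e_ie^i. \tag{5.3}$$

At $\xi_0$, suitably scaled,

$$N=\Omega\equiv e^1e^2e^3e^4e^5,\qquad \psi=\psi_ie^i. \tag{5.4}$$

The $\psi_i$ are five of the sixteen components of $\lambda$. From now on, forms and $Q$ are evaluated at $\xi_0$. We use two properties of $Q$:

- **(A)** A polynomial in the undifferentiated $\lambda$'s is $Q$-closed if and only if it depends only on the $\psi_i$.
- **(B)** A $Q$-closed operator of type $\lambda^4F$ is $Q$ of an operator of type $\lambda^5$.

For (A), recall that $Q\lambda\propto F_{ab}\gamma^{ab}\xi_0$. The spinors $\gamma^{ab}\xi_0$ span the eleven-dimensional tangent space of the cone. So $Q\psi_i=0$, while the other eleven components $\rho$ of $\lambda$ map to independent components $Q\rho$ of $F_{ab}$.

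For (B), use $QF_{2,0}=-d_0\psi$, with $d_0=e^i\partial_i+\bar e_i\bar\partial^i$. The right side contains the 35 operators $\bar\partial^j\psi_i$ and $\partial_{[i}\psi_{j]}$. Under $GL(5)$, the Dirac equation splits into three parts:

- the equation $\bar\partial^i\psi_i=0$;
- ten equations relating $\partial_{[i}\psi_{j]}$ to $\bar\partial\rho$;
- five equations without $\psi$.

Only the first is a relation among the 35 operators. Thus $Q$ has rank 34 on the 45 components $F_{ab}$, and its kernel is spanned by the eleven $Q\rho$.

For a closed operator of type $\lambda^4F$, the $\lambda^4\partial\lambda$ terms in its variation must vanish separately. So it contains $F$ only through $Q\rho$. On such operators, $Q$ is the de Rham differential in the Grassmann variables $\rho$, and the Poincaré lemma gives (B).

We also use two commuting Lorentz generators $\mathcal M_1,\mathcal M_2\in\Lambda^2V$, chosen so that

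$$\mathcal M_1\omega=\eta_1\equiv e^1e^2,\qquad \mathcal M_2\omega=\eta_2\equiv e^3e^4. \tag{5.5}$$

They act on both frames and fields. They annihilate $\xi_0$, $V$, $e^i$ and $\psi_i$, and commute with $Q$ and $\iota_k$. Since they fix $\xi_0$, Lorentz covariance gives

$$\mathcal M_sh=\mathcal M_sX=0,\qquad s=1,2. \tag{5.6}$$

### 5.3 Order $\alpha^2$

Differentiating (5.1a) at $\xi_0$ gives $\iota_kh=\frac16k^\flat P(\psi,\psi,\psi)$ for all $k\in V$. A 5-form annihilated by every $\iota_k$ is a multiple of $\Omega$. Therefore

$$h=\tfrac16\,\omega P(\psi,\psi,\psi)+r\,\Omega, \tag{5.7}$$

where $r$ is cubic in $\lambda$. Inserting this in (5.1b) and (5.6), we find

$$f=Qr,\qquad \mathcal M_1r=P(\psi_3,\psi_4,\psi_5),\qquad \mathcal M_2r=P(\psi_1,\psi_2,\psi_5). \tag{5.8}$$

The exactness of $f$ at a fixed pure spinor is known from [9]. The last two equations measure the failure of $r$ to be covariant, and they produce the obstruction.

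### 5.4 Order $\alpha^4$

We first deal with $Y$. Under the centre of $GL(5)$, the frames $e^i$ and $\bar e_i$ have weights $+1$ and $-1$. The components of $\xi$ and $\lambda$ have weights $-\frac52$, $-\frac12$ and $\frac32$. Only the component of $\xi$ with weight $-\frac52$ is non-zero at $\xi_0$. A monomial $E^3\xi^5\lambda^5$ that survives there has weight at most

$$3-\tfrac{25}2+\tfrac{15}2=-2,$$

so it cannot occur in an invariant. Hence $Y$ vanishes at $\xi_0$, and therefore on the whole cone.

The kernel of $\epsilon\mapsto k$ is the tangent space of the cone. So the derivative of $Y$ at $\xi_0$ depends on $\epsilon$ only through $k$. Call it $Y_k=k_iY^i$. Covariance and $\mathcal M_sk=0$ give $\mathcal M_sY_k=0$.

The terms of (5.2a) quadratic in $\epsilon$ give $\iota_kY_k=0$. It follows that

$$Y_k=\iota_k\widetilde Y \tag{5.9}$$

for a 4-form $\widetilde Y$. Explicitly, on the part of $Y^i$ with $m$ factors of $\bar e$, take $\widetilde Y=\bar e_iY^i/(m+1)$. Since $\iota_k\mathcal M_s\widetilde Y=0$, the form $\mathcal M_s\widetilde Y$ contains no $\bar e$.

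Eq. (5.2c) now reads $QX=0$. By (B), $X=QS$ for a 4-form $S$ of type $\lambda^5$. The derivative of (5.2b) at $\xi_0$ is

$$\iota_kX+QY_k=\tfrac12\,k^\flat P(f,\psi,\psi). \tag{5.10}$$

Using (5.8), (5.9) and $\{Q,\iota_k\}=0$, we can write it as

$$Q\,\iota_kT=0,\qquad T\equiv S-\widetilde Y-\tfrac12\,\omega P(r,\psi,\psi). \tag{5.11}$$

Thus every term of $T$ that contains an $\bar e$ has a $Q$-closed coefficient. Subtracting these terms from $S$ preserves $X=QS$. We may therefore assume that $T$ contains no $\bar e$.

By (5.6), $\mathcal M_sS$ is $Q$-closed. It is given by

$$\mathcal M_sS=U_s+\tfrac12\,\omega P(\mathcal M_sr,\psi,\psi),\qquad U_s\equiv\mathcal M_s(T+\widetilde Y)+\tfrac12\,\eta_sP(r,\psi,\psi). \tag{5.12}$$

The term with $\omega$ is $Q$-closed by (5.8), so $QU_s=0$. Moreover, $U_s$ contains no $\bar e$. By (A), it is a polynomial in $e^i$ and $\psi_i$ alone, and both generators annihilate it.

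Since $[\mathcal M_1,\mathcal M_2]=0$, the unknown forms $T$ and $\widetilde Y$ cancel in the combination

$$0=2(\mathcal M_2U_1-\mathcal M_1U_2)=\eta_1P(\mathcal M_2r,\psi,\psi)-\eta_2P(\mathcal M_1r,\psi,\psi). \tag{5.13}$$

By (5.8), the coefficient of $e^1e^2e^3e^4$ gives

$$P\big(P(\psi_1,\psi_2,\psi_5),\psi_3,\psi_4\big)=P\big(P(\psi_3,\psi_4,\psi_5),\psi_1,\psi_2\big). \tag{5.14}$$

Equivalently,

$$\psi_1^I\psi_2^J\psi_3^K\psi_4^L\,[P_{IJ},P_{KL}]\,\psi_5=0. \tag{5.15}$$

The $5n$ variables $\psi_i^I$ are independent. This proves (1.4).

Finally, commuting real symmetric matrices are diagonal in a common orthonormal basis. In that basis $P_{IJKL}=0$ unless $I=J$. Total symmetry then forces all four indices to agree, so (c) implies (d). This last step is a known fact about orthogonally decomposable tensors [20]. The equivalence of (a)–(d) is now established.

As a check, (5.15) is empty for $n=1$, as section 4 requires. For general $n$, the allowed tensors form a cone of dimension $n(n+1)/2$ in a space of dimension $\binom{n+3}{4}$. In particular, the $O(n)$-invariant tensor $\delta_{(IJ}\delta_{KL)}$ is excluded for $n\ge2$, because $P_{11}$ and $P_{12}$ do not commute.

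## 6. Non-Abelian Groups and Back-Reaction

Consider flat 10D super Yang–Mills theory with a compact gauge algebra $\mathfrak g$. Deform it by the vertex (1.2) with an invariant tensor $P$. Allow further corrections as in section 2, now with covariant derivatives.

**If $\mathfrak g$ is simple, $P\ne0$, and supersymmetry holds through order $\alpha^4$, then $(\mathfrak g,P)$ is isomorphic to $so(N)$ or $sp(N)$, with a multiple of the symmetrized trace in the defining representation.**

To prove this, restrict the fields to a Cartan subalgebra $\mathfrak t$. These configurations are the fixed points of the maximal torus, so the field equations and supersymmetry preserve the restriction. The result is an Abelian model. Hence

$$P|_{\mathfrak t}=\sum_ic_i\,u_i^{\otimes4} \tag{6.1}$$

with orthonormal $u_i$. This tensor is non-zero, since an invariant polynomial is determined by its restriction to $\mathfrak t$.

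The lines $\mathbb Ru_i$ with $c_i\ne0$ are the joint eigenspaces of the $P_{KL}$ with non-zero eigenvalue. The Weyl group therefore permutes them. It acts irreducibly, so these lines span $\mathfrak t$ and form one orbit. All $c_i$ are thus equal, and the Weyl group acts by signed permutations.

A reflection of this kind has normal $u_i$ or $u_i\pm u_j$. By transitivity, after changing signs of the $u_i$, the reflections generate all permutations. Irreducibility then requires a further normal $u_i+u_j$ or $u_i$. The root system is therefore of type $B$, $C$ or $D$ in its standard coordinates, where (6.1) is proportional to the defining trace. This proves the claim.

Consequently, no non-zero $F^4$ coupling can be completed for $su(3)$, for $su(N)$ with $N\ge5$, or for any exceptional algebra. For these unitary algebras, the $u(1)$ factor in the $U(N)$ constructions [8,9] is indispensable. The simple algebras that remain are those of open-string Chan–Paton factors.

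We next ask whether the multiplets can act back on supergravity, as they do at $\alpha=0$ in [1]. Suppose that (1.3) is supplemented by

$$dG=\kappa^2F^JF^J,\qquad dN=X_8(F), \tag{6.2}$$

where $\kappa\ne0$ and $X_8$ is any quartic exterior polynomial. Put $p(x)=\frac1{24}P_{IJKL}x^Ix^Jx^Kx^L$.

Evaluate the $(10,0)$ part of $d^2H^I=0$ at a point where $F^I$ equals $x^I$ times a fixed non-degenerate 2-form. We obtain

$$X_8(x)\,x^I+\alpha^2\kappa^2\,(x\cdot x)\,\partial_Ip(x)=0. \tag{6.3}$$

The gradient of $p$ is radial. Hence $p=c\,(x\cdot x)^2$ and $X_8=-4\alpha^2\kappa^2p$. In that case

$$N'=N+4c\,\alpha^2\,GF^JF^J$$

is closed, and (1.3) reduces to (1.1) with $N'$ in place of $N$.

For $n\ge2$, no non-zero tensor in (d) has this form. Within the class (6.2), the interacting systems of section 4 with $n\ge2$ therefore require supergravity to be a background.

## 7. Concluding Remarks

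We have extended the coupling of the dual VM to $N=1$ supergravity backgrounds to all orders in the DBI interaction. We have also found all quartic couplings of $n$ multiplets for which this is possible. The only condition is (1.4). It arises at order $\alpha^4$, and higher orders impose no further condition on $P$. The direct-sum structure used in [1] is thus forced by supersymmetry at the level of the $F^4$ vertex.

Our results are classical and hold as formal power series. We have classified the tensor $P$, but not the independent invariants with more derivatives, which may couple different multiplets. We have not addressed quantum anomalies. In particular, nothing here affects the later finding that $U(1)^{496}$ supergravity is inconsistent [21].

The obstruction used only five components of the $H$-BI. It would be interesting to see whether dual forms give a similarly direct derivation of the higher-derivative relations found in [11,12].
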